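\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle_\rho}
\DeclareMathOperator{\sym}{sym}

\title{A Short Proof of Homogenization for Inertial Particles\\ in a Random Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an inertial particle with molecular diffusion, carried by a spatially periodic
flow whose amplitudes form an Ornstein--Uhlenbeck process. Pavliotis, Stuart and Zygalakis
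showed that its diffusively rescaled position converges to a Brownian motion, with a
covariance determined by a degenerate cell problem. We give a short, self--contained proof
of their theorem. One change of measure expresses the transition operator as an average
over a fixed Gaussian vector, with the initial condition entering only through a smooth
weight. Both geometric ergodicity and the smooth solvability of the cell problem follow from
this formula. No hypoelliptic estimates, spectral theory or Harris--type theorems are
invoked. The argument also shows that the corrector grows at most linearly and that the
limiting covariance is positive definite.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Droplets in a cloud and dust grains in a gas are too heavy to follow the surrounding fluid
exactly, and this lag affects how they collide and disperse \cite{FFS02,MR83}. In the
simplest description the fluid acts on the particle through a linear drag, and molecular
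collisions add a white noise:
\begin{equation}\label{e:stokes}
\tau\ddot x(t)=u(x(t),t)-\dot x(t)+\sigma\dot\beta_1(t).
\end{equation}
Here $\tau$ is the Stokes number and $u$ is the fluid velocity. A tractable substitute for
a turbulent flow is obtained by taking $u$ to be Gaussian and Markovian in time
\cite{SS02}. The homogenization problem is to identify the limit as $\eps\to0$ of
\begin{equation}\label{e:resc}
x^\eps(t):=\eps\,x(t/\eps^2).
\end{equation}

For passive tracers ($\tau=0$) in flows of this type the problem was treated in
\cite{CX97}, and for inertial particles in steady periodic flows in \cite{HP04,PS05}.
Pavliotis, Stuart and Zygalakis \cite[Thm.~A.1]{PSZ07} proved that $x^\eps$ converges to a
Brownian motion when $u$ consists of finitely many periodic modes with
Ornstein--Uhlenbeck amplitudes. The difficulty is that the noise does not act directly on
the position and that the invariant measure is not known explicitly. Their proof obtains
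ergodicity from H\"ormander's theorem, a controllability argument and the ergodic theorem
of \cite{MS02}. It then solves the cell problem by Fredholm theory, using the global
hypoelliptic estimates of \cite{EH00} as in \cite{HP04}.

We know of no later proof written for this theorem, but a shorter one can be assembled from
general results. One verifies a minorization condition, either as in \cite{MS02} or by
comparison with a linear equation as in \cite{Wu01,LS18}. One then applies Harris' theorem
\cite{HM11}, solves the cell problem by integrating the semigroup in time
\cite{GM96,CCG12}, and appeals to H\"ormander's theorem \cite{Hor67} for the smoothness of
the solution. This removes the spectral theory, but it still rests on two substantial
theorems and on a separate verification of the hypotheses of each.

In this paper we replace all of these inputs by one identity for the Markov semigroup $P_t$
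of the system. For a suitable $h>0$,
\begin{equation}\label{e:key_intro}
P_hf(w)=\E\bigl[Z_w\,f(G)\bigr],
\end{equation}
where $G$ is a Gaussian vector that \emph{does not depend on the initial state} $w$, and
$Z_w>0$ is an explicit Girsanov weight. Since $Z_w$ is positive, the invariant measure has
a density. Since $f(G)$ has a median that is the same for all $w$, a few inequalities give
geometric ergodicity. Since $Z_w$ is smooth in $w$, the function $P_hf$ is smooth; and the
expected final position of the particle, being fixed by $P_h$, provides a smooth solution
of the cell problem. Apart from stochastic calculus we use only the Krylov--Bogoliubov
argument, Birkhoff's ergodic theorem and the martingale central limit theorem.

The individual devices have precedents. The closest to \eqref{e:key_intro} is the work of
Guillin and Wang \cite{GW12}, who derive Bismut formulas by steering two solutions of a
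kinetic equation together. We use their polynomial control, but steer every solution onto
one free Gaussian process. Girsanov's theorem also takes the place of H\"ormander's
condition, for bounded drifts, in \cite[App.~B]{BDH26}. The weighted norm with an
adjustable constant in our ergodicity proof is due to Hairer and Mattingly \cite{HM11}.
The use of a median comes from De Giorgi's oscillation lemma; see \cite{ZZ26} for a related
passage from Harnack inequalities to weighted contraction. Uniqueness for the cell problem
is a cutoff argument of Caccioppoli type, and the final martingale decomposition is the
classical one, also used in \cite{PSZ07}.

Section~\ref{sec:model} describes the model and puts it in a convenient form. The theorem
is stated in Section~\ref{sec:result} and deduced from three propositions in
Section~\ref{sec:proof}. Section~\ref{sec:concl} contains concluding remarks. Formula
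\eqref{e:key_intro} and the three propositions are proved in the Appendix.

\section{The Model}
\label{sec:model}

Let $u(x,t)=F(x)\mu(t)$, where $F:\R^d\to\R^{d\times n}$ is smooth and $1$--periodic in each
coordinate. With $y=\sqrt\tau\,\dot x$, the equations of motion are
\begin{subequations}\label{e:syst}
\begin{align}
dx&=\frac1{\sqrt\tau}\,y\,dt,\\
dy&=\frac1{\sqrt\tau}F(x)\mu\,dt-\frac1\tau\,y\,dt+\frac\sigma{\sqrt\tau}\,d\beta_1,
\label{e:syst_y}\\
d\mu&=-\frac1\delta A\mu\,dt+\frac1\delta\sqrt\Lambda\,d\beta_2 .
\end{align}
\end{subequations}
Throughout, $\tau,\sigma,\delta>0$, the $n\times n$ matrices $A,\Lambda$ are symmetric and
positive definite, and $\beta=(\beta_1,\beta_2)$ is a standard Brownian motion in $\R^m$,
$m=d+n$, independent of the initial condition. Let $z\in\T^d$ denote $x$ modulo
$\mathbb Z^d$. We call $(z,y,\mu)$ the \emph{fast process}. Its generator is
$$
\cL_0=\frac1{\sqrt\tau}\bigl(y\cdot\nabla_z+F(z)\mu\cdot\nabla_y\bigr)
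+\frac1\tau\Bigl(-y\cdot\nabla_y+\frac{\sigma^2}2\Delta_y\Bigr)
-\frac1\delta A\mu\cdot\nabla_\mu+\frac{\Lambda}{2\delta^2}:\nabla_\mu\nabla_\mu .
$$

It is convenient to treat the amplitudes as additional components of the velocity. For
$\kappa>0$ set $v=(y,\kappa\mu)\in\R^m$. Then $X=(x,v)$ solves
\begin{equation}\label{e:compact}
dx=Jv\,dt,\qquad dv=B(x)v\,dt+S\,d\beta,
\end{equation}
where
$$
J=\frac1{\sqrt\tau}\begin{pmatrix}I&0\end{pmatrix},\qquad
B=\begin{pmatrix}-\frac1\tau I&\frac1{\kappa\sqrt\tau}F\\[2pt]0&-\frac1\delta A\end{pmatrix},
\qquad
S=\begin{pmatrix}\frac\sigma{\sqrt\tau}I&0\\[2pt]0&\frac\kappa\delta\sqrt\Lambda\end{pmatrix}.
$$
Note that $S$ is invertible and $\tau JJ^T=I$. We fix $\kappa$ so large that, for some
$\gamma>0$,
$$
v\cdot B(x)v\le-\gamma|v|^2\qquad\text{for all }x,v .
$$

The drift in \eqref{e:compact} is smooth and of linear growth, so there is a unique global
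solution, which depends continuously on its initial state $w=(x,v)\in\R^{d+m}$. We write
$P_t$ for the Markov semigroup of $X$ and $\cL$ for its generator. Functions of the fast
variables are identified with \emph{periodic} functions on $\R^{d+m}$, meaning functions
that are $1$--periodic in $x$. The semigroup preserves them, and on them $\cL=\cL_0$.

Put $r^2=\operatorname{tr}(SS^T)/(2\gamma)$. Since $\cL|v|^2\le-2\gamma(|v|^2-r^2)$,
It\^o's formula gives
\begin{equation}\label{e:moment}
P_t|v|^2\le e^{-2\gamma t}|v|^2+r^2,\qquad\text{and hence}\qquad
P_t|v|\le e^{-\gamma t}|v|+r .
\end{equation}
The letters $C,c$ denote positive constants whose values may change from line to line.

\section{The Homogenization Result}
\label{sec:result}

We write $\av{\cdot}$ for the average with respect to $\rho$, and
$\sym(\cK)=\frac12(\cK+\cK^T)$.

\begin{theorem}\label{thm:homog}
The fast process has a unique invariant probability measure $\rho$, and this measure has a
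density. Assume the centering condition
\begin{equation}\label{e:centering}
\av{F(z)\mu}=0 .
\end{equation}
\begin{enumerate}
\item[(i)] The cell problem
\begin{equation}\label{e:cell}
-\cL_0\Phi=\frac1{\sqrt\tau}\,y
\end{equation}
has a smooth solution $\Phi\in L^2(\rho;\R^d)$, with $|\Phi|\le C(1+|y|+|\mu|)$. Every
$C^2$ solution in $L^2(\rho;\R^d)$ differs from $\Phi$ by a constant.
\item[(ii)] For every initial distribution, $x^\eps$ converges weakly in
$C([0,\infty);\R^d)$, as $\eps\to0$, to a Brownian motion with covariance matrix
$2\sym(\cK)$, where
\begin{equation}\label{e:deff}
\cK=\av{(-\cL_0\Phi)\otimes\Phi}.
\end{equation}
The matrix $\sym(\cK)$ is positive definite.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem A.1 of \cite{PSZ07} is the case in which $A=I$, $\Lambda=\lambda I$ and the fast
process is stationary. The extensions to general matrices and initial data are indicated
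in remarks there. The linear bound on $\Phi$ and the strict positivity of $\sym(\cK)$ are
not in \cite{PSZ07}.
\end{remark}

\begin{remark}
As in \cite{PSZ07}, solutions of \eqref{e:cell} are classical. Nothing changes if
distributional solutions are admitted. Indeed, the noise directions $\partial_{v_i}$ and
their brackets with the drift span the whole space, so such solutions are smooth by
\cite{Hor67}. We make no use of this fact.
\end{remark}

\begin{remark}
The proof in \cite{PSZ07} passes through the assertion (Proposition A.2 of the arXiv
version) that the invariant density is smooth and decays at least like
$e^{-\alpha|y|^2/2}$ for every $\alpha<2\sigma^{-2}$. We neither use nor prove this. In
fact that range of $\alpha$ is too large: for $d=n=1$ and $F\equiv1$, the stationary
velocity $y$ is Gaussian with variance strictly greater than $\sigma^2/2$. A finite second
moment is all that we need.
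\end{remark}

\section{Proof of the Homogenization Theorem}
\label{sec:proof}

We decompose the position into a martingale and a remainder by means of $\Phi$, and apply
the martingale central limit theorem in the following form \cite[Thm.~7.1.4]{EK86}.
\emph{Let $M^\eps$ be continuous $\R^d$--valued local martingales starting at $0$, whose
quadratic covariation matrices satisfy $[M^\eps]_t\to tQ$ in probability for each $t$,
with $Q$ deterministic. Then $M^\eps$ converges weakly in $C([0,\infty);\R^d)$ to a
Brownian motion with covariance matrix $Q$.}

The three propositions below are proved in Appendix~\ref{app:props}. We write
$D=S^T\nabla_v$.

\begin{prop}\label{prop:erg}
The fast process has a unique invariant probability measure $\rho$, and
$\av{|v|^2}\le r^2$. There is $h>0$ such that the law of the fast process at time $h$ is
equivalent to Lebesgue measure for every initial distribution; in particular, so is
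$\rho$. For all periodic measurable $f$ with $|f|\le1+|v|$ and all $t\ge0$,
\begin{equation}\label{e:mixing}
|P_tf-\av f|\le Ce^{-ct}(1+|v|).
\end{equation}
\end{prop}

\begin{prop}\label{prop:cell}
If $\av{Jv}=0$, there is a smooth periodic function $\Phi$ with $-\cL\Phi=Jv$ and
$|\Phi|\le C(1+|v|)$.
\end{prop}

\begin{prop}\label{prop:energy}
Let $\phi$ be a real periodic $C^2$ function with $\phi,\cL\phi\in L^2(\rho)$. Then
\begin{equation}\label{e:energy}
\av{|D\phi|^2}=2\av{\phi\,(-\cL\phi)} .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:homog}]
The assertions about $\rho$ are in Proposition~\ref{prop:erg}. Taking expectations in
\eqref{e:syst_y} for the stationary process gives
$\av{Jv}=\tau^{-1/2}\av y=\av{F(z)\mu}=0$. Proposition~\ref{prop:cell} therefore provides
a smooth solution $\Phi$ of \eqref{e:cell}. It has linear growth, so it lies in
$L^2(\rho)$.

Let $\phi$ be a component of the difference of two solutions in $C^2\cap L^2(\rho)$. By
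\eqref{e:energy}, $D\phi=0$ almost everywhere, and hence everywhere. Thus $\phi=\phi(z)$,
and $\cL\phi=0$ reads $Jv\cdot\nabla_z\phi=0$ for all $v$. So $\phi$ is constant, which
proves (i).

For $\xi\in\R^d$ put $\phi^\xi=\xi\cdot\Phi$. By \eqref{e:energy} and \eqref{e:deff},
\begin{equation}\label{e:variance}
\av{|D\phi^\xi|^2}=2\,\xi\cdot\cK\xi .
\end{equation}
If this vanishes, then again $\phi^\xi=\phi^\xi(z)$, and the cell problem reduces to
$\nabla_z\phi^\xi=-\xi$. Periodicity forces $\xi=0$. Hence $\sym(\cK)$ is positive
definite.

By It\^o's formula and \eqref{e:cell},
\begin{equation}\label{e:decomp}
x(t)=x(0)+\Phi(X(0))-\Phi(X(t))+M(t),\qquad
\xi\cdot M(t)=\int_0^tD\phi^\xi(X(s))\cdot d\beta(s).
\end{equation}
We claim that almost surely, for each $\xi$, as $t\to\infty$,
\begin{equation}\label{e:limits}
\frac1t\int_0^t|D\phi^\xi(X(s))|^2\,ds\to2\,\xi\cdot\cK\xi,
\qquad\frac{\Phi(X(t))}{\sqrt t}\to0 .
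\end{equation}
Suppose first that the fast process is stationary. It is ergodic because $\rho$ is unique,
so the first limit follows from Birkhoff's theorem and \eqref{e:variance}. The variables
$Y_k=\sup_{k\le t\le k+1}|v(t)|$ are identically distributed. Gronwall's inequality gives
$Y_0\le C(|v(0)|+\sup_{t\le1}|\beta(t)|)$, so $\E Y_0^2<\infty$. Therefore
$\sum_k\PP(Y_k^2>\eta k)<\infty$ for every $\eta>0$, and $Y_k/\sqrt k\to0$ by the
Borel--Cantelli lemma. The second limit follows from the linear growth of $\Phi$.

For a general initial distribution, observe that \eqref{e:limits} depends only on the path
of the fast process after time $h$. Its law at time $h$ is absolutely continuous with
respect to $\rho$, so \eqref{e:limits} still holds almost surely.

By the first limit and polarization, $M^\eps(t)=\eps M(t/\eps^2)$ satisfies
$[M^\eps]_t\to2t\sym(\cK)$ almost surely. By the second limit and \eqref{e:decomp},
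$x^\eps-M^\eps\to0$ almost surely, uniformly on bounded time intervals. The martingale
central limit theorem now gives (ii).
\end{proof}

\section{Conclusions}
\label{sec:concl}

The homogenization theorem for inertial particles in a random flow has been derived from
the moment bound \eqref{e:moment} and the Gaussian representation \eqref{e:key_intro}. The
argument applies to any system of the form \eqref{e:compact} in which $J$ is onto, $S$ is
invertible, and $B$ is smooth, periodic and uniformly dissipative.

Two situations discussed in \cite{PSZ07} lie outside its scope.
\begin{itemize}
\item When $\sigma=0$ the matrix $S$ is singular, and the change of measure in
Lemma~\ref{lem:key} is not available.
\item For flows with infinitely many modes, that change of measure cannot in general absorb
the drift of the amplitudes.
\end{itemize}

\appendix
\section{Proof of Propositions \ref{prop:erg}--\ref{prop:energy}}
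\label{app:props}

We begin with the representation \eqref{e:key_intro}, on which the first two propositions
rest. It concerns all functions on $\R^{d+m}$, periodic or not.

\begin{lemma}\label{lem:key}
There exist $h>0$, a nondegenerate Gaussian vector $G$ in $\R^{d+m}$ and random variables
$Z_w>0$, $w\in\R^{d+m}$, such that $\E Z_w^2+\E Z_w^{-1}$ is locally bounded in $w$ and
\begin{equation}\label{e:key}
P_hf(w)=\E\bigl[Z_w\,f(G)\bigr]
\end{equation}
for every measurable $f$ of polynomial growth. For every such $f$, the function $P_hf$ is
smooth.
\end{lemma}

\begin{proof}
Let $c_0=\|S^{-1}\|\,\|S\|\sup_x\|B(x)\|$ and $h=1/(5c_0)$. Given $w=(x,v)$, define for
$t=sh\in[0,h]$
$$
\varphi(t)=(1-s)(1-3s)\,v-\frac{6\tau}h\,s(1-s)\,J^Tx .
$$
Then $\varphi(0)=v$, $\varphi(h)=0$ and $J\int_0^h\varphi\,dt=-x$. Consequently the process
$$
\tilde v(t)=\varphi(t)+S\beta(t),\qquad \tilde x(t)=x+J\int_0^t\tilde v(t')\,dt'
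$$
starts at $w$ and ends, whatever $w$ is, at
$$
G:=\Bigl(JS\int_0^h\beta(t)\,dt,\ S\beta(h)\Bigr).
$$
This Gaussian vector is nondegenerate, because $(\int_0^h\beta\,dt,\beta(h))$ is
nondegenerate and $JS$ and $S$ are onto. Set
$$
\theta=S^{-1}\bigl(B(\tilde x)\tilde v-\dot\varphi\bigr),\qquad
\ell(w)=\int_0^h\theta\cdot d\beta-\frac12\int_0^h|\theta|^2\,dt,\qquad Z_w=e^{\ell(w)} .
$$

We have $|\theta(t)|\le c_0|\beta(t)|+C|w|$. Jensen's inequality for the average over
$[0,h]$ gives
\begin{equation}\label{e:novikov}
\E\exp\Bigl(6\int_0^h|\theta|^2dt\Bigr)
\le e^{C|w|^2}\,\frac1h\int_0^h\E\,e^{12c_0^2h|\beta(t)|^2}dt\le Ce^{C|w|^2},
\end{equation}
since $12c_0^2h^2<\frac12$. In particular Novikov's condition holds. By Girsanov's theorem,
$\hat\beta=\beta-\int_0^\cdot\theta\,dt$ is a Brownian motion on $[0,h]$ under
$Z_w\,d\PP$. Since $d\tilde v=B(\tilde x)\tilde v\,dt+S\,d\hat\beta$, under this measure
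$(\tilde x,\tilde v)$ has the law of the solution of \eqref{e:compact} started at $w$. This
proves \eqref{e:key}.

For real $p$, write $Z_w^p$ as the product of
$\exp(p\int\theta\cdot d\beta-p^2\int|\theta|^2dt)$ and
$\exp((p^2-\frac p2)\int|\theta|^2dt)$. The square of the first factor has expectation at
most $1$, so the Cauchy--Schwarz inequality gives
$$
(\E Z_w^p)^2\le\E\exp\Bigl((2p^2-p)\int_0^h|\theta|^2dt\Bigr).
$$
For $p=2$ and $p=-1$ the right hand side is bounded by \eqref{e:novikov}.

It remains to prove smoothness. The process $(\tilde x,\tilde v)$ is a deterministic linear
function of $w$ plus a process independent of $w$, and all derivatives of $B$ are bounded.
So each $w$--derivative of $\theta(t)$ is bounded by a constant times $1+|w|+|\beta(t)|$.
By Taylor's formula and the Burkholder--Davis--Gundy inequality, $w\mapsto\ell(w)$ is a
smooth map into $L^p(\PP)$ for every $p<\infty$. Next,
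$$
\bigl|Z_{w'}-Z_w-Z_w\bigl(\ell(w')-\ell(w)\bigr)\bigr|\le(Z_w+Z_{w'})\,|\ell(w')-\ell(w)|^2 .
$$
As $Z_w$ is locally bounded in $L^2(\PP)$, H\"older's inequality shows that $w\mapsto Z_w$
is differentiable in $L^p(\PP)$ for all $p\in[1,2)$, with $\nabla Z=Z\nabla\ell$. By the
same inequality, if $Z$ is of class $C^k$ in all these spaces then so is $Z\nabla\ell$.
Hence $Z$ is smooth in $L^{3/2}(\PP)$. Since $f(G)\in L^3(\PP)$ does not depend on $w$, the
right hand side of \eqref{e:key} is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
Start the fast process with $v=0$. By \eqref{e:moment} the time averages of its laws are
tight. The process is Feller, so any limit point $\rho$ is invariant (the
Krylov--Bogoliubov argument), and $\av{|v|^2}\le r^2$. Since $Z_w>0$, formula
\eqref{e:key} shows that $P_h(w,\cdot)$ has the same null sets as the law of $G$, namely
the Lebesgue null sets. This gives the assertions about equivalence.

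Let $U$ be a periodic Borel set with $\PP(G\in U)\ge\frac12$. By \eqref{e:key} and the
Cauchy--Schwarz inequality,
$$
\tfrac14\le\PP(G\in U)^2\le\E[Z_w^{-1}]\;P_h\one_U(w).
$$
Hence there is $a\in(0,\frac14]$, independent of $U$, such that $P_h\one_U\ge4a$ on
$[0,1]^d\times\{|v|\le2r\}$. By periodicity, $P_h\one_U\ge4a-2a|v|/r$ everywhere. Put
$R=2r/a$ and $T=h+\gamma^{-1}\log10$. Applying $P_{T-h}$ and using \eqref{e:moment}, we
obtain
\begin{equation}\label{e:two}
R\,P_T\one_U\ge2aR-\tfrac25|v|,\qquad P_T|v|\le r+\tfrac1{10}|v| .
\end{equation}

Now let $f$ be periodic and measurable with $|f|\le R+|v|$. Replacing $f$ by $-f$ if
necessary, we may assume that $U=\{f\ge0\}$ satisfies $\PP(G\in U)\ge\frac12$. Apply $P_T$
to the inequalities
$$
R\one_U-R-|v|\le f\le R+|v| .
$$
By \eqref{e:two},
$$
-(1-2a)R-r-\tfrac12|v|\le P_Tf\le R+r+\tfrac12|v| .
$$
Since $r=aR/2$, this gives
$$
|P_Tf-aR|\le q\,(R+|v|),\qquad q:=1-\tfrac a2<1 .
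$$
Thus, up to an additive constant, $P_T$ improves the bound $R+|v|$ by the factor $q$.
Iterating, we find constants $k_j$ with $|P_{jT}f-k_j|\le q^j(R+|v|)$. Integration against
$\rho$ gives $|\av f-k_j|\le q^j(R+r)$, and \eqref{e:moment} gives
$|P_tf-k_j|\le q^j(R+r+|v|)$ for all $t\ge jT$. Taking $j=\lfloor t/T\rfloor$ proves
\eqref{e:mixing}.

Finally, $P_tf\to\av f$ pointwise for bounded periodic $f$. By dominated convergence, every
invariant probability measure equals $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
By \eqref{e:mixing}, the integral
$$
\Phi=\int_0^\infty P_s(Jv)\,ds
$$
defines a periodic measurable function with $|\Phi|\le C(1+|v|)$. Fubini's theorem and
$dx=Jv\,dt$ give
$$
P_t\Phi=\Phi-\int_0^tP_s(Jv)\,ds,\qquad P_tx=x+\int_0^tP_s(Jv)\,ds .
$$
So the expected final position $\Psi=x+\Phi=\lim_{t\to\infty}P_tx$ satisfies
$P_t\Psi=\Psi$ for all $t$. It has linear growth, and therefore $\Psi=P_h\Psi$ is smooth by
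Lemma~\ref{lem:key}.

Moreover, $\Psi(X(t))$ is a martingale for every initial state $w$. By It\^o's formula,
$\int_0^t\cL\Psi(X(s))\,ds$ is then a continuous local martingale of finite variation, so
it vanishes. Differentiating at $t=0$ gives $\cL\Psi(w)=0$. Since $\cL x=Jv$, we conclude
that $-\cL\Phi=Jv$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Let $\chi=\chi_1(|v|/N)$ with $N\ge1$, where $\chi_1$ is smooth and nonincreasing, equals
$1$ on $[0,1]$ and vanishes on $[2,\infty)$. The product rule
$\cL(fg)=f\cL g+g\cL f+Df\cdot Dg$ gives
$$
\cL(\chi^2\phi^2)=|\chi D\phi+2\phi D\chi|^2+2\chi^2\phi\,\cL\phi
+\phi^2\bigl(\cL(\chi^2)-4|D\chi|^2\bigr).
$$
The function $\chi^2\phi^2$ has compact support in $\T^d\times\R^m$, so by It\^o's formula
and invariance the left hand side has zero average.

Since $|B(x)v|\le C|v|$, the functions $D\chi$ and $\cL(\chi^2)$ are bounded uniformly in
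$N$, and they vanish for $|v|\le N$. Hence, as $N\to\infty$, the average of the last term
tends to $0$, and $\phi D\chi\to0$ in $L^2(\rho)$. It follows that
$\av{\chi^2|D\phi|^2}\to-2\av{\phi\,\cL\phi}$, and monotone convergence gives
\eqref{e:energy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDH26}
E.~Bayraktar, Z.~Ding and H.~Horikawa.
Kinetic mean-field planning via Schr\"odinger bridges: existence, penalization, and
consistency bounds. arXiv:2610.28924, 2026.

\bibitem{CX97}
R.~A. Carmona and L.~Xu.
Homogenization for time-dependent two-dimensional incompressible Gaussian flows.
\emph{Ann. Appl. Probab.}, 7:265--279, 1997.

\bibitem{CCG12}
P.~Cattiaux, D.~Chafa\"{\i} and A.~Guillin.
Central limit theorems for additive functionals of ergodic Markov diffusions processes.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 9:337--382, 2012.

\bibitem{EH00}
J.-P. Eckmann and M.~Hairer.
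Non-equilibrium statistical mechanics of strongly anharmonic chains of oscillators.
\emph{Comm. Math. Phys.}, 212:105--164, 2000.

\bibitem{EK86}
S.~N. Ethier and T.~G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}. Wiley, New York, 1986.

\bibitem{FFS02}
G.~Falkovich, A.~Fouxon and M.~G. Stepanov.
Acceleration of rain initiation by cloud turbulence. \emph{Nature}, 419:151--154, 2002.

\bibitem{GM96}
P.~W. Glynn and S.~P. Meyn.
A Liapounov bound for solutions of the Poisson equation.
\emph{Ann. Probab.}, 24:916--931, 1996.

\bibitem{GW12}
A.~Guillin and F.-Y. Wang.
Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack
inequality. \emph{J. Differential Equations}, 253:20--40, 2012. arXiv:1103.2817.

\bibitem{HM11}
M.~Hairer and J.~C. Mattingly.
Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on
Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser,
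Basel, 2011. arXiv:0810.2777.

\bibitem{HP04}
M.~Hairer and G.~A. Pavliotis.
Periodic homogenization for hypoelliptic diffusions.
\emph{J. Statist. Phys.}, 117:261--279, 2004.

\bibitem{Hor67}
L.~H\"ormander.
Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem{LS18}
B.~Leimkuhler and M.~Sachs.
Ergodic properties of quasi-Markovian generalized Langevin equations with configuration
dependent noise and non-conservative force. arXiv:1804.04029, 2018.

\bibitem{MS02}
J.~C. Mattingly and A.~M. Stuart.
Geometric ergodicity of some hypo-elliptic diffusions for particle motions.
\emph{Markov Process. Related Fields}, 8:199--214, 2002.

\bibitem{MR83}
M.~R. Maxey and J.~J. Riley.
Equation of motion for a small rigid sphere in a nonuniform flow.
\emph{Phys. Fluids}, 26:883--889, 1983.

\bibitem{PS05}
G.~A. Pavliotis and A.~M. Stuart.
Periodic homogenization for inertial particles. \emph{Phys. D}, 204:161--187, 2005.

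\bibitem{PSZ07}
G.~A. Pavliotis, A.~M. Stuart and K.~C. Zygalakis.
Homogenization for inertial particles in a random flow.
\emph{Commun. Math. Sci.}, 5:507--531, 2007. arXiv:math-ph/0702022.

\bibitem{SS02}
H.~Sigurgeirsson and A.~M. Stuart.
A model for preferential concentration. \emph{Phys. Fluids}, 14:4352--4361, 2002.

\bibitem{Wu01}
L.~Wu.
Large and moderate deviations and exponential convergence for stochastic damping
Hamiltonian systems. \emph{Stochastic Process. Appl.}, 91:205--238, 2001.

\bibitem{ZZ26}
D.~Zhao and H.~Zhao.
Weighted Harris--oscillation contraction and invariant expectations for nonlinear Markov
semigroups. arXiv:2610.39492, 2026.

\end{thebibliography}

\end{document}
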